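\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\overline}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\interior{int}
\newcommand{\gec}{g.e.c.}

\title{Geometric random graphs on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a random countable dense subset of a metric space, and join each pair of points at distance less than $1$ with probability $p$. The space has the Rado property if the isomorphism type of this graph is almost surely constant. Among finite-dimensional normed spaces this singles out $\ell_\infty^n$, and among circles longer than $2$ it singles out those of rational length. We extend both facts to a classification of all homogeneous manifolds with an invariant Finsler metric, whose norm need be neither smooth nor strictly convex. More generally, we allow any proper invariant metric whose unit ball has a null boundary that is Lipschitz on a dense set. Such a space has the Rado property if and only if its unit ball is pulled back from a union of lattice cubes in $\R^n/\Lambda$, for some $\Lambda\le\Z^n$. In every other case, almost every dense set is strongly non-Rado.
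\end{abstract}

\section{Introduction and main results}

Join each pair in a countably infinite set independently with probability $p\in(0,1)$. Erd\H{o}s and R\'enyi~\cite{ER} observed that, up to isomorphism, this experiment has only one outcome, now known as the \textbf{Rado graph}~\cite{Rado}. Bonato and Janssen~\cite{BJ} asked how much of this survives in the presence of geometry. Given a countable dense subset $S$ of a metric space, they considered the graph $\cG_{S,p}$ on $S$ in which each pair at distance less than $1$ is an edge with probability $p$, independently, and no other pair is an edge. The set $S$ is \textbf{Rado} if two independent samples of this graph are almost surely isomorphic, and \textbf{strongly non-Rado} if they are almost surely not isomorphic. The space has the \textbf{Rado property} if a random $S$ is almost surely Rado. The central problem of the subject is to determine which spaces have this property.

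Most of what is known concerns normed spaces. Bonato and Janssen showed that $\ell_\infty^n$ has the Rado property and that the Euclidean plane does not. Balister, Bollob\'as, Gunderson, Leader and Walters~\cite{BBGLW} proved that in every finite-dimensional normed space other than $\ell_\infty^n$, almost every $S$ is strongly non-Rado. In infinite dimensions, there are positive results of Bonato, Janssen and Quas~\cite{BJQ1,BJQ2}, and negative results of Balogh, Walters and Zs\'ak~\cite{BWZ} and of Wang, Tang and Luo~\cite{WTL}.

Angel and Spinka~\cite{AS} took the problem beyond normed spaces. They showed that a circle of length $L>2$ has the Rado property precisely when $L$ is rational. Ben-Neria, Kaplan and Zou~\cite{BKZ} then proved that the Urysohn space has the Rado property. For a large class of spaces, including spheres, they also showed that the first-order theory of the graph is almost surely constant, which leaves the isomorphism question open.

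In finite dimensions we thus have two classifications, one geometric and one arithmetic. The first is proved using linear structure and the second using cyclic order. Here we treat a class that contains both, together with spheres, tori, symmetric spaces and all connected Lie groups. We find that $\ell_\infty^n$ and the rational circles account for all occurrences of the Rado property in this class.

\medbreak

By a \textbf{homogeneous space} we mean a manifold $X=G/K$ of positive dimension, where $G$ is a connected Lie group and $K$ is a compact subgroup, with a $G$-invariant metric $d$ that induces the topology and has compact closed balls. Every proper metric space that is a connected manifold with a transitive isometry group has this form; see~\cite{CKLNO}. A \textbf{random set} in $X$ consists of infinitely many independent samples from a probability measure having the same null sets as the invariant volume.

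Let $\cl B_x$ be the closure of the open unit ball around $x$. A boundary point of a closed set is a \textbf{Lipschitz point} if, in some smooth chart around it, the set is the region on and below the graph of a Lipschitz function. We call $X$ \textbf{tame} if
\begin{enumerate}[label=(T\arabic*),nosep]
\item the boundary of the open unit ball has volume zero, and
\item the Lipschitz points of $\cl B_x$ are dense in $\partial\cl B_x$.
\end{enumerate}
The metric need not be geodesic. For example, $X$ is tame if its unit ball is subanalytic, or if it is the Heisenberg group with any homogeneous distance~\cite{LN}. The main examples are the \textbf{Finsler metrics}, by which we mean the length metrics of arbitrary $G$-invariant fields of norms.

\begin{prop}\label{prop:finsler}
Every homogeneous space with a Finsler metric is tame.
\end{prop}

Let $n\ge0$ and let $\Lambda$ be a subgroup of $\Z^n$. A \textbf{cube} of $\R^n/\Lambda$ is the image of $q+[0,1]^n$ for some $q\in\Z^n$. A continuous surjective homomorphism $G\to\R^n/\Lambda$ that is trivial on $K$ induces a map $\pi\colon X\to\R^n/\Lambda$. We call $X$ \textbf{cubical} if, for some such $\pi$ and some finite union $D$ of cubes,
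\[ \cl B_x=\{y\in X:\pi(y)-\pi(x)\in D\}\qquad\text{for all }x\in X. \]
The case $n=0$ means that $\cl B_x=X$. Our main result is the following dichotomy.

\begin{thm}\label{thm:main}
Let $X$ be a tame homogeneous space and let $p,p'\in(0,1)$. Let $S$ be a random set in $X$, and let $S'$ be either $S$ or an independent random set. Given these sets, let $\cG=\cG_{S,p}$ and $\cG'=\cG_{S',p'}$ be independent. Then, almost surely,
\begin{enumerate}[nosep]
\item $\cG\not\cong\cG'$ if $X$ is not cubical.
\item $\cG\cong\cG'$ if $X$ is cubical.
\end{enumerate}
\end{thm}

Thus $X$ has the Rado property if and only if it is cubical, and otherwise almost every $S$ is strongly non-Rado. No assumption is made on curvature, diameter or injectivity radius. The criterion is easy to apply.

\begin{cor}\label{cor:examples}
Let $X=G/K$ be a homogeneous space with a Finsler metric.
\begin{enumerate}[nosep]
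\item If $G$ is non-abelian and has no non-trivial compact normal subgroup, then $X$ does not have the Rado property.
\item If $X$ is compact with finite fundamental group, then it has the Rado property if and only if its diameter is at most $1$.
\item Let $X=V/\Lambda$, where $V$ is a finite-dimensional normed space and $\Lambda$ is a subgroup whose non-zero elements have norm greater than $2$. Then $X$ has the Rado property if and only if there is a linear isometry $V\to\ell_\infty^n$ taking $\Lambda$ into $\Q^n$.
\end{enumerate}
\end{cor}

The first part covers all symmetric spaces of non-compact type and all non-abelian simply connected solvable groups. The third part is \cite[Theorem~1]{BBGLW} when $\Lambda=0$, and gives the dichotomy of \cite{AS} for random sets when $\dim V=1$. Those papers also have results on non-random sets, which Theorem~\ref{thm:main} does not contain.

Our second result says that the graph remembers the manifold together with its unit balls. It does not require tameness.

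\begin{thm}\label{thm:recover}
Let $X,X'$ be homogeneous spaces on each of which $x\mapsto\cl B_x$ is injective. Let $S\subset X$ and $S'\subset X'$ be countable dense sets, in which no point is on the boundary of the open unit ball around another. Then, almost surely, every isomorphism from $\cG_{S,p}$ to $\cG_{S',p'}$ extends to a homeomorphism $f\colon X\to X'$ with $f(\cl B_x)=\cl B_{f(x)}$ for all $x$.
\end{thm}

For normed spaces, the corresponding extension is constructed in \cite{BBGLW}, where the resulting maps are then determined explicitly. For Riemannian manifolds, maps preserving one small distance are studied by Mainkar and Schmidt~\cite{MS}. We do not try to determine the maps in our setting. Instead, borrowing a notion from Hilbert's fifth problem, we study \emph{small subgroups} of them. The Rado property produces arbitrarily small subgroups with orbits of positive volume. The key step is to show that no such subgroups exist when a piece of the unit sphere is curved. The remaining flat pieces then force the space to be cubical.

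\section{Definitions and notation}\label{sec:def}

Let $o\in X$ be the identity coset and $\fg$ the Lie algebra of $G$. For $v\in\fg$, let $v(x)$ be the velocity of $e^{tv}x$ at $t=0$. We fix a $G$-invariant Riemannian metric on $X$. Distances refer to it unless $d$ is mentioned.

We use the standard cone criterion: $y\in\partial Z$ is a Lipschitz point of a closed set $Z$ if and only if, in one and hence every smooth chart, there is a non-empty open set of vectors $w$ such that $z+\eps w\in Z$ for all $z\in Z$ near $y$ and all small $\eps>0$, uniformly in $z$ and $w$. In particular, Lipschitz points of a set and of its preimage under a submersion correspond.

Let $R\subset X\times X$ be the interior of the closure of $\{d<1\}$. We call $\Sigma:=\partial R=\partial\cl R$ the \textbf{wall}, and write $B_x:=\{y:(x,y)\in R\}$. If $\sigma$ is a smooth local section of $G\to X$, then the diffeomorphism $(x,y)\mapsto(x,\sigma(x)^{-1}y)$ turns every $G$-invariant set locally into a product. Hence $B_x=\interior\cl B_x$, and the sections of $\cl R$ and $\Sigma$ are $\cl B_x$ and $\partial B_x$.

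A countable dense set is \textbf{generic} if no pair of its points lies in $\Sigma$. Under (T1), a random set is almost surely generic, and the relations $R$ and $d<1$ almost surely agree on it. The same holds for the sets in Theorem~\ref{thm:recover}. We therefore work with $R$ in place of $d$ until Section~\ref{sec:finsler}.

We call $X$ \textbf{reduced} if $x\mapsto B_x$ is injective. In general, the stabilizer $K^*$ of $B_o$ is a closed subgroup containing $K$, and it is compact because $K^*o\subset B_o$. Since $R$ is symmetric, it is pulled back from a relation on $X^*:=G/K^*$, and $X^*$ is reduced. If $X^*$ is a point, then $X$ is cubical. Otherwise, $X^*$ inherits tameness, and a random set in $X$ projects injectively to a random set in $X^*$ carrying the same random graph. Finally, if $X^*$ is cubical then so is $X$.

\begin{lemma}\label{lem:separate}
If $X$ is reduced and $x\ne y$, then the open set $B_x\setminus\cl B_y$ is non-empty.
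\end{lemma}
\begin{proof}
If $B_x\subset\cl B_y$, then $\cl B_x\subset\cl B_y$. These sets have the same finite volume, so the open set $B_y\setminus\cl B_x$ is null, and thus empty. Hence $\cl B_x=\cl B_y$ and $x=y$.
\end{proof}

Following \cite{BJ}, we call a graph on a countable dense set $S$ \textbf{\gec}\ if its edges lie in $R$ and the following holds. For each $s\in S$ and disjoint finite $A,A'\subset S\cap B_s$, there are vertices $v\ne s$ arbitrarily close to $s$ that are joined to all of $A$ and none of $A'$.

\begin{lemma}[\cite{BJ}]\label{lem:gec}
If $R$ and $d<1$ agree on $S$, then $\cG_{S,p}$ is almost surely \gec
\end{lemma}
\begin{proof}
Each vertex $v\ne s$ close enough to $s$ works with probability $p^{|A|}(1-p)^{|A'|}$, independently of the others. There are countably many triples $(s,A,A')$.
\end{proof}

\section{Recovering the space from the graph}

In this section we prove Theorem~\ref{thm:recover}, which follows from Lemma~\ref{lem:gec} and the next statement. As in \cite{AS}, the geometry is read off from which finite sets have a common neighbour.

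\begin{prop}\label{prop:extend}
Let $X,X'$ be reduced. Every isomorphism $f$ between \gec\ graphs on generic sets $S\subset X$ and $S'\subset X'$ extends to a homeomorphism $X\to X'$ that takes $R$ onto the corresponding relation $R'$.
\end{prop}

\begin{proof}
Write $N(x)$ for the set of neighbours of $x$. By \gec, it is dense in $B_x$. We claim that $y\in S\setminus\{x\}$ lies in $B_x$ if and only if $A\cup\{y\}$ has a common neighbour for every finite $A\subset N(x)$. Necessity follows from \gec\ Conversely, the condition and compactness give a point $z\in\cl B_y$ with $N(x)\subset\cl B_z$. By Lemma~\ref{lem:separate}, $z=x$. Thus $y\in\cl B_x$, and $y\in B_x$ by genericity. It follows that $f(B_x\cap S)=B_{f(x)}\cap S'$ for all $x\in S$.

Let $U$ be an open neighbourhood of $x\in S$. For each $y$ in the compact set $\cl B_x\setminus U$, Lemma~\ref{lem:separate} gives $z\in S$ with $x\in B_z$ and $y\notin\cl B_z$. So some finite intersection of sets $B_z$, $z\in S$, contains $x$ and lies in $U$. The sets $B_z\cap S$ therefore generate the topology of $S$, and $f\colon S\to S'$ is a homeomorphism.

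Now let $x\in X$. The image of a sequence in $S$ converging to $x$ is bounded, since it eventually lies in $B_{f(s)}$ for any $s\in S\cap B_x$. Suppose that two such sequences have images converging to distinct points $x'$ and $x''$. If $f(z)\in B_{x'}\setminus\cl B_{x''}$, then the first sequence is eventually inside $B_z$ and the second is eventually outside it, so $z\in\partial B_x$. Hence a non-empty open subset of $S$ lies in the nowhere dense set $\partial B_x$, which is impossible. Thus $f$ extends continuously to $X$, and likewise $f^{-1}$ extends to $X'$. The extensions are mutually inverse. They preserve $\cl R$, which is the closure of $R\cap S^2$, and so they preserve its interior.
\end{proof}

\section{Small symmetries and non-isomorphism for non-cubical spaces}

In this section we prove part (1) of Theorem~\ref{thm:main}. By Section~\ref{sec:def}, we may assume throughout that $X$ is tame and reduced. Dividing by the kernel of the action, we also assume that $G$ acts effectively.

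Let $\Gamma\supset G$ be the group of homeomorphisms $T$ of $X$ with $(T\times T)(R)=R$. For a compact $Q\subset X$ and $\delta>0$, a subgroup $H\le\Gamma$ is \textbf{$(Q,\delta)$-small} if every element of $H$ moves every point of $Q$ by less than $\delta$. A statement holds for \textbf{sufficiently small} subgroups if it holds for all $(Q,\delta)$-small subgroups, for some $Q$ and $\delta$. We call $X$ \textbf{flexible} if, for all $Q$ and $\delta$, there is a $(Q,\delta)$-small subgroup under which almost every point has a non-null orbit. On a rational circle, for example, one can take the homeomorphisms that commute with rotation by $1$ and fix a sufficiently dense finite set pointwise.

Part (1) of the theorem is the combination of the following two propositions.

\begin{prop}\label{prop:nonflexible}
If $X$ is not flexible then, in the setting of Theorem~\ref{thm:main}, $\cG\not\cong\cG'$ almost surely.
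\end{prop}

\begin{prop}\label{prop:cubical}
If $X$ is flexible, then it is cubical.
\end{prop}

The first is a general measure-theoretic fact, whose proof is close in spirit to the notion of rootedness in \cite{AFKP}. It uses Neumann's lemma~\cite{Neumann}: if a group is a union of $m$ cosets of subgroups, then one of the subgroups has index at most $m$.

\begin{proof}[Proof of Proposition~\ref{prop:nonflexible}]
The group $\Gamma$ is Polish, so its orbit relation on $X^k$ is analytic and hence measurable. Let $N_k\subset X^k$ be the set of tuples whose orbit is null. We first show that some $N_k$ has positive measure.

Suppose not, and fix $Q$ and $\delta$. Cover $Q$ by finitely many sets $B_z$, and let $Q'$ be a compact set containing their closures in its interior. By Lemma~\ref{lem:separate}, the compact set of pairs in $Q\times Q'$ at distance at least $\delta$ is covered by finitely many sets $B_z\times(X\setminus\cl B_z)$. List all the centres used as a tuple $F\in X^k$. Its pointwise stabilizer $\Gamma_F$ maps $Q$ into $Q'$ and preserves each $B_z$, $z\in F$, so it is $(Q,\delta)$-small. The covering properties persist under perturbation, so this holds for an open set of tuples $F$. Now $X^{k+1}$ is, up to a null set, a countable union of orbits. By Fubini's theorem, for almost every $(F,x)$, the section at $F$ of the orbit of $(F,x)$ is non-null. This section is $\Gamma_Fx$. Hence $X$ is flexible, contrary to assumption.

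Fix $k$ such that $N_k$ has positive measure. Choose open sets $V_1,\dots,V_k$ with $V_i\times V_i\subset R$, whose product meets $N_k$ in positive measure. Almost surely, $S$ contains infinitely many disjoint tuples in this intersection. If $S'$ is independent of $S$, then almost surely no tuple of $S'$ lies in the orbit of the first of these, and Proposition~\ref{prop:extend} shows that $\cG\not\cong\cG'$.

Suppose that $S'=S$, and let $\Gamma_S:=\{T\in\Gamma:T(S)=S\}$. By independence, almost surely no tuple of $S$ in $N_k$ has the same orbit as a tuple of $S$ disjoint from it. So, if $(s_1,\dots,s_k)$ is one of the tuples above, then $\Gamma_S$ is covered by the $k^2$ sets $\{T:Ts_i=s_j\}$. Each is empty or a coset of a point stabilizer. By Neumann's lemma, some $s_i$ has a $\Gamma_S$-orbit of size at most $k^2$. Thus one of the sets $V_i$ contains infinitely many points with such orbits.

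Condition on $S$ and take $m$ of these points. By Proposition~\ref{prop:extend}, any isomorphism $\cG\to\cG'$ restricts on them to one of at most $k^{2m}$ maps determined by $S$. Conditioning also on $\cG'$, we see that each of these maps respects adjacency with probability at most $\max\{p,1-p\}^{\binom m2}$. Let $m\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cubical}}

Assume from now on that $X$ is flexible. Since level sets of a submersion are null, this has the following consequence.
\begin{itemize}
\item[(F)] If $a$ is a submersion from a neighbourhood of $x$ to $\R^r$, $r\ge1$, then there is no neighbourhood of $x$ on which $a\circ T=a$ for all $T$ in all sufficiently small subgroups.
\end{itemize}
Each unwanted feature of the wall will be excluded by showing that it contradicts (F).

A point $(x,y)\in\Sigma$ is \textbf{flat} if there are smooth real functions $a$ near $x$ and $b$ near $y$, with non-vanishing differentials, such that
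\[ (x',y')\in R\iff b(y')<a(x')\qquad\text{for all $(x',y')$ near $(x,y)$.} \]
The following lemma is the heart of the argument. We prove it in Section~\ref{sec:curved}.

\begin{lemma}\label{lem:flat}
The flat points are dense in $\Sigma$.
\end{lemma}

We call a function $a$ arising from a flat point $(x,y)$, or any smooth reparametrization of it, a \textbf{coordinate} near $x$. It is then also a coordinate near all nearby points. By symmetry, $b$ is a coordinate near $y$.

\begin{lemma}\label{lem:coordinate}
Let $a$ be a coordinate near $x$. There is a neighbourhood $U$ of $x$ such that every $T\in\Gamma$ sufficiently close to the identity satisfies $a\circ T=\varphi\circ a$ on $U$, for some continuous strictly increasing $\varphi$. Given $\theta>0$, if $T$ lies in a sufficiently small subgroup, then $\varphi$ has a fixed point in every subinterval of $a(U)$ of length $\theta$.
\end{lemma}
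\begin{proof}
We may assume that $R=\{b<a\}$ on $U_1\times V_1$. Choose smaller neighbourhoods $U\Subset U'\Subset U_1$ and $V\Subset V_1$ with $a(\cl{U'})\subset b(V)$ and $V$ connected. Let $T$ and $T^{-1}$ be uniformly close to the identity on $U_1\cup V_1$, and let $z,z'\in U'$. If $a(z)<a(z')$, then some $y'\in V$ lies in $B_{z'}\setminus B_z$, so that $a(Tz)\le b(Ty')<a(Tz')$. The same argument for $T^{-1}$ gives the converse. This yields $\varphi$ on $a(U')$. If $T$ lies in a small subgroup and $z\in U$, then the sequence $\varphi^m(a(z))=a(T^mz)$ is monotone and stays close to $a(z)$. Its limit is a fixed point.
\end{proof}

In particular, elements of $G$ near the identity permute the level sets of a coordinate. These level sets are therefore determined near $x$ by the line $\R\,da(x)\subset T_x^*X$. Let $\Phi_x$ be the set of lines obtained in this way, and note that $\Phi_{gx}=g\Phi_x$.

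We shall also use an elementary fact. Let $\varphi$ be continuous on a compact interval, and suppose that $\varphi(s+\eps)-\varphi(s)$ is independent of $s$ for arbitrarily small $\eps>0$. Then $\varphi$ agrees with affine functions on arbitrarily fine progressions, so it is affine. If it also has two fixed points, it is the identity.

\paragraph{Step 1.} \emph{The lines in $\Phi_x$ are linearly independent.}
\smallskip

This is a bisection argument of a kind familiar from web geometry~\cite{BB}; compare the use of dependent functionals in \cite{WTL}. Suppose that coordinates $a_1,\dots,a_k$ represent a minimal dependent set of lines, so that $k\ge3$. By $G$-invariance, their differentials are minimally dependent at every nearby point. After changing signs, we have $a_k=F(a_1,\dots,a_{k-1})$, where $(a_1,\dots,a_{k-1})$ is a submersion and all partial derivatives of $F$ are positive. Let $T$ lie in a sufficiently small subgroup and act on $a_i$ by $\varphi_i$. Then
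\[ \varphi_k(F(s_1,\dots,s_{k-1}))=F(\varphi_1(s_1),\dots,\varphi_{k-1}(s_{k-1})). \]

Suppose that $\varphi_1$ moves a point near $a_1(x)$, and let $(s,t)$ be the maximal interval of moved points containing it. By Lemma~\ref{lem:coordinate}, this interval is as short as we like, and each $\varphi_i$ has a fixed point $c_i$ near $a_i(x)$. Freeze the arguments $3,\dots,k-1$ of $F$ at $c_3,\dots,c_{k-1}$. For $u\in[s,t]$, define $\tau(u)$ by $F(s,\tau(u))=F(u,c_2)$. Then $\tau$ is continuous and strictly increasing, $\tau(s)=c_2$, and $\tau\circ\varphi_1=\varphi_2\circ\tau$. Since
\[ F(s,\tau(s))<F(t,c_2)=F(s,\tau(t))<F(t,\tau(t)), \]
there is a unique $u\in(s,t)$ with $F(u,\tau(u))=F(t,c_2)$. But $\varphi_1(u)$ solves the same equation, so $u$ is fixed, a contradiction. Thus $\varphi_1$ is the identity on a neighbourhood of $a_1(x)$ that does not depend on $T$, contrary to (F).

\paragraph{Step 2.} \emph{Near any $(x,y)\in\Sigma$, the wall lies in finitely many hypersurfaces $\{b-a=c\}$, where $a$ and $b$ are coordinates near $x$ and $y$.}
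\smallskip

Let $n:=|\Phi_o|$. Let $a_1,\dots,a_n$ and $b_1,\dots,b_n$ be coordinates representing $\Phi_x$ and $\Phi_y$, vanishing at $x$ and $y$. Choose $v\in\fg$ such that all the numbers $da_j(v(x))$ and $db_i(v(y))$ are non-zero. As $da_j(v)$ is a function of $a_j$, and similarly for $b_i$, we may reparametrize so that $e^{tv}$ adds $t$ to each of these coordinates. Around a flat point close to $(x,y)$, the wall expresses some $b_i$ as a function of some $a_j$. Being invariant under $e^{tv}$, it has the form $\{b_i-a_j=c\}$ there. We call $c$ the \emph{level} of the flat point. By Lemma~\ref{lem:flat}, it suffices to show that, for each pair $(a,b)=(a_j,b_i)$, only finitely many levels occur near $(x,y)$.

Choose $t_0>0$ and a neighbourhood $U\times V$ of $(x,y)$ on which $|a|,|b|<t_0$, so small that Lemma~\ref{lem:coordinate} applies around $e^{tv}U$ and $e^{tv}V$ for all $|t|\le4t_0$. Let $T$ lie in a sufficiently small subgroup and act on $a$ and $b$ by $\varphi$ and $\psi$. We claim that, for every level $c$ occurring in $U\times V$,
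\begin{equation}\label{eq:level}
\psi(s+c)-\varphi(s)\quad\text{is constant for }|s|\le3t_0.
\end{equation}
Indeed, flowing along $v$ gives a flat point $(x',y')$ of level $c$ with any prescribed such value $s_0=a(x')$. The curve $t\mapsto(T^{-1}e^{tv}Tx',\,T^{-1}e^{tv}Ty')$ lies in $\Sigma$ and passes through $(x',y')$. For small $t$, its coordinates are therefore $(s(t),s(t)+c)$, where
\[ \varphi(s(t))=\varphi(s_0)+t\qquad\text{and}\qquad\psi(s(t)+c)=\psi(s_0+c)+t. \]
The values $s(t)$ fill a neighbourhood of $s_0$, so the function in \eqref{eq:level} is locally constant, as claimed.

If there were infinitely many levels, they would have arbitrarily small differences $\eps>0$. By \eqref{eq:level}, $\varphi(s+\eps)-\varphi(s)$ would be constant on $[-2t_0,2t_0]$ for each of these. Then $\varphi$ would be the identity on that interval, contrary to (F).

\paragraph{Step 3.} \emph{We have $n=\dim X$.}
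\smallskip

Otherwise, there is an injective path $x_t$ starting at $x_0=x$ along which all coordinates near $x$ are constant. Cover the compact set $\{x\}\times\partial B_x$ by finitely many of the neighbourhoods from Step~2. For small $t$, the sets $\partial B_{x_t}$ then lie in one null set $Z$, a finite union of level sets of coordinates. A point outside $Z$ belongs to all of these $B_{x_t}$ or to none. Thus $B_{x_t}\setminus\cl B_x$ is null, contradicting Lemma~\ref{lem:separate}.

\paragraph{Step 4.} \emph{The group $G$ is abelian.}
\smallskip

The group $K$ acts faithfully and orthogonally on $T_o^*X$, and permutes the $n$ independent lines of $\Phi_o$. Hence $K$ is finite, and $G\to X$ is a finite covering. Let $e_1,\dots,e_n$ be a basis of $\fg=T_oX$ dual to these lines, and let $\fh_i$ be the span of $\{e_k:k\ne i\}$. The level sets of the coordinates lift to $n$ left-invariant foliations of $G$. So each $\fh_i$ is a subalgebra, and the leaves are the cosets $gH_i$ of the corresponding connected subgroup. Intersecting these subalgebras shows that any two $e_i,e_j$ span a subalgebra.

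Let $\hat B\subset G$ be the preimage of $B_o$. It is a relatively compact open neighbourhood of the identity. Suppose that $(o,go)$ is flat, with functions $a$ and $b$. Then $\partial\hat B$ coincides near $g$ with a leaf $gH_i$, and we say that $g$ has \emph{type} $i$. Invariance of the wall gives $da(w(o))=db(w(go))$ for all $w\in\fg$. Comparing kernels, we obtain
\begin{equation}\label{eq:Ad}
\Ad(g)\fh_i\in\{\fh_1,\dots,\fh_n\}.
\end{equation}
Let $Z_i$ be the closure of the set of points of type $i$. Then \eqref{eq:Ad} holds on all of $Z_i$. By Lemma~\ref{lem:flat}, $\partial\hat B=Z_1\cup\dots\cup Z_n$. By Step~2 and compactness, $Z_i$ lies in finitely many cosets of $H_i$, each containing a point of type $i$.

Fix $i\ne j$, write $[e_i,e_j]=\alpha e_j+\beta e_i$, and suppose that $\beta\ne0$. Put $g_t:=e^{te_i}$, so that
\[ \Ad(g_t)e_j=e^{\alpha t}e_j+\beta\Big(\int_0^te^{\alpha s}\,ds\Big)e_i. \]
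This is unbounded in $t\in\R$, so some $g_{t_1}$ lies outside the closure of $\hat B$. For $t\ne0$, the formula shows that $\Ad(g_t)\fh_i\ne\fh_i$. Moreover, $\Ad(g_t)\fh_i$ does not contain $e_i=\Ad(g_t)e_i$, so it is not $\fh_k$ for any $k\ne i$. Hence $g_t\notin Z_i$, and this also holds for $t=0$.

It follows that, for every $g$ near the identity, the path $t\mapsto gg_t$ from $g$ to $gg_{t_1}$ leaves $\hat B$ without meeting $Z_i$. It therefore meets $Z_k$ for some $k\ne i$. But the path lies in $gH_k$. So a neighbourhood of the identity is covered by finitely many cosets of the $H_k$, which is impossible as these are null. Thus $[e_i,e_j]\in\R e_j$ for all $i\ne j$, and antisymmetry gives $[e_i,e_j]=0$.

\paragraph{Step 5.} \emph{The space $X$ is cubical.}
\smallskip

Since $G$ is abelian and acts effectively, $X=G=\R^n/\Lambda$ for a discrete subgroup $\Lambda$, with $e_1,\dots,e_n$ as the standard basis. The linear functions $z_i$ are coordinates, and around a flat point the wall has the form $\{y_i-x_i=c\}$. Fix $i$. Choose a point of type $i$ in each of the finitely many cosets covering $Z_i$, and lift these points to $\R^n$. Add a basis of $\Lambda$ to obtain a finite set of vectors, contained in $[-M,M]^n$ say. Let $C_i$ be the set of their $i$-th entries and $P_i$ the group generated by $C_i$. We claim that $P_i$ is discrete.

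Let $T$ lie in a sufficiently small subgroup. On $[-3M,3M]^n$, it lifts to a map $\tilde T$ close to the identity. By Lemma~\ref{lem:coordinate}, compactness, and connectedness of the slices of this box, $(\tilde Tz)_i=\varphi(z_i)$ for a single function $\varphi$. Let $E$ be the set of $\eps\in[0,M]$ such that $\varphi(s+\eps)-\varphi(s)$ takes only one value as $s$ and $s+\eps$ range over $[-M,M]$. Then $|c|\in E$ for every $c\in C_i$. For a vector of $\Lambda$, this holds because $\tilde T$ commutes with the corresponding translation. For a flat point, it follows from the proof of \eqref{eq:level} with $v=e_i$.

If $\eps\le\eps'$ both lie in $E$, then so does $\eps'-\eps$: one can get from $s$ to $s+\eps'-\eps$ through $s+\eps'$ or through $s-\eps$ without leaving $[-M,M]$. If $P_i$ is not discrete, then two elements of $C_i$ have irrational ratio, and the Euclidean algorithm produces arbitrarily small positive elements of $E$. Then $\varphi$ is the identity on $[-M,M]$, contrary to (F).

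We may now rescale the axes so that $P_i\subset\Z$ for all $i$. Then $\Lambda\le\Z^n$, and $\partial B_o$ lies in the images of the hyperplanes $\{z_i\in\Z\}$. The interior of each cube is therefore contained in $B_o$ or disjoint from $\cl B_o$. So $\cl B_o$ is a union of cubes, and by compactness a finite one. \qed

\subsection{Proof of Lemma~\ref{lem:flat}}\label{sec:curved}

The idea is as follows. Suppose that a small subgroup moves points by about $\delta$. Through a window of size $O(\delta)$ around a point of differentiability, unit balls look like parallel half-spaces, so inclusion orders their centres up to an error $o(\delta)$. If the wall is nowhere flat, however, every centre is incomparable with some nearby centre. Iterating a single symmetry shows that these two facts are incompatible with a displacement of order $\delta$.

A \textbf{normal} at $(x,y)\in\Sigma$ is a non-zero covector $(\xi,\eta)\in T_x^*X\times T_y^*X$ with the following property in charts. For every $\eps>0$ and all sufficiently small increments $\Delta=(\Delta x,\Delta y)$, the point $(x,y)+\Delta$ lies in $R$ if $\xi\Delta x+\eta\Delta y<-\eps|\Delta|$, and outside $\cl R$ if $\xi\Delta x+\eta\Delta y>\eps|\Delta|$. We call $(x,y)$ \textbf{smooth} if it has a normal. By $G$-invariance,
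\begin{equation}\label{eq:moment}
\xi(w(x))+\eta(w(y))=0\qquad\text{for all }w\in\fg,
\end{equation}
so both $\xi$ and $\eta$ are non-zero.

The relation $R$ lifts to $\{(g,h):g^{-1}h\in\hat B\}$, where $\hat B\subset G$ is the preimage of $B_o$. Hence being a Lipschitz point, or a smooth point, means the same for $R$ at $(x,y)$, for $B_x$ at $y$, and for $B_y$ at $x$. By Rademacher's theorem, smooth points are dense in the Lipschitz part of every section of $\Sigma$.

Fix a non-empty open subset $\Sigma_0$ of $\Sigma$, in which we seek a flat point. By (T2), we may assume that it consists of Lipschitz points.

\paragraph{Step 1.} \emph{Removing the directions along which the wall is invariant.}
\smallskip

For $(x,y)\in\Sigma_0$ and a neighbourhood $V$ of $y$, consider the span of the covectors $\xi$ coming from smooth points $(x,y')$ with $y'\in V$. Let $E(x,y)\subset T_x^*X$ be the smallest of these spans. Define $E'(x,y)\subset T_y^*X$ symmetrically. Both are $G$-equivariant, and $E(x,y')\subset E(x,y)$ for $y'$ near $y$, so their dimensions are upper semicontinuous. Choose $(x_0,y_0)\in\Sigma_0$ minimizing $\dim E+\dim E'$. Both dimensions are then constant nearby, say $r$ and $r'$, and $E(x_0,y)=E(x_0,y_0)$ for $y$ near $y_0$. For $g$ near the identity, we get
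\[ E(gx_0,y)=gE(x_0,g^{-1}y)=gE(x_0,y_0). \]
Thus, on a neighbourhood $U\times V$ of $(x_0,y_0)$, the space $E(x,y)=E_x$ depends only on $x$. It forms a smooth subbundle, invariant under elements of $G$ near the identity. The same holds for $E'(x,y)=E'_y$.

In suitable charts, with $y=(\bar y,y_m)$, we have $R=\{y_m<\Psi(x,\bar y)\}$ for a Lipschitz function $\Psi$. A smooth vector field on $U$ is annihilated by $E$ if and only if the derivative of $\Psi$ along it vanishes almost everywhere, that is, if and only if its flow preserves $\Psi$. Such fields are closed under brackets. We apply the Frobenius theorem, argue symmetrically on $V$, and shrink $U$ and $V$. This gives submersions
\[ a\colon U\to\R^r\qquad\text{and}\qquad b\colon V\to\R^{r'}, \]
whose differentials span $E$ and $E'$, such that membership of $(x,y)\in U\times V$ in $R$ depends only on $a(x)$ and $b(y)$. Elements of $G$ near the identity act smoothly on the values of $a$ and $b$. We use charts on $U$ and $V$ in which $a$ and $b$ are coordinate projections.

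\paragraph{Step 2.} \emph{If $r=1$ or $r'=1$, then $(x_0,y_0)$ is flat.}
\smallskip

Suppose that $r=1$ and fix $y$ near $y_0$. Near $x_0$, the set $\partial B_y$ is a connected null set and a union of level sets of $a$, so it is a single level set. The kernel of $w\mapsto da(w(x))$ on $\fg$ depends only on $a(x)$. By \eqref{eq:moment}, the covectors $\eta$ at all the points $(x,y)$ are therefore proportional, and $r'=1$. Choose $v\in\fg$ with $da(v(x_0))\ne0$. Then $db(v(y_0))\ne0$, and we may reparametrize so that $e^{tv}$ adds $t$ to both $a$ and $b$. The wall contains the set on which $b-a=b(y_0)-a(x_0)$, and it has only one value of $a$ for each value of $b$. So it equals this set locally, with $R$ on one side. The case $r'=1$ is symmetric.

\medskip
For the rest of the proof we assume that $r,r'\ge2$, and derive a contradiction.

\paragraph{Step 3.} \emph{There are compact sets $U_0\subset U$ and $V_0\subset V$, with non-empty interiors, such that $\partial B_x$ meets $\interior V_0$ for all $x\in U_0$, and $\partial B_y$ meets $\interior U_0$ for all $y\in V_0$.}
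\smallskip

Let $U_0$ be a closed ball around $x_0$ in the chart, so small that $\partial B_x$ meets $V$ for all $x\in U_0$. Let $V_1$ be the open set of $y\in V$ such that $\interior U_0$ meets both $B_y$ and the complement of $\cl B_y$. Then $\partial B_x$ meets $V_1$ for every $x\in U_0$. This is clear for interior $x$. For $x\in\partial U_0$, since $r\ge2$, there is a smooth point $(x,y)$ with $y\in V$ whose covector $\xi$ does not vanish on $T_x\partial U_0$. Then $\xi$ takes both signs on directions pointing into $U_0$, so $y\in V_1$. The condition that $\partial B_x$ meets a given open ball is open in $x$. By compactness, we can take $V_0$ to be a finite union of closed balls in $V_1$.

\paragraph{Step 4.} \emph{Choosing a nearly maximal displacement.}
\smallskip

Let $Q$ be a compact neighbourhood of $U\cup V$. By (F), there are $(Q,1/j)$-small subgroups $H_j$ such that
\[ \delta_j:=\sup_{T\in H_j}\max\Big\{\max_{x\in U_0}|a(Tx)-a(x)|,\ \max_{y\in V_0}|b(Ty)-b(y)|\Big\}>0 \]
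for all large $j$. Note that $\delta_j\to0$. From here on, the two sides have symmetric properties. Passing to a subsequence, and exchanging the sides if necessary, we find $x_j\in U_0$ converging to some $x$, and $T_j\in H_j$, with $|a(T_jx_j)-a(x_j)|\ge\delta_j/2$.

By Steps 1 and 3, there are smooth points $(x,y^1),\dots,(x,y^r)$, with $y^i\in\interior V_0$, whose normals $(\xi^i,\eta^i)$ have $\xi^1,\dots,\xi^r$ forming a basis of $E_x$. Regard $\xi^i$ and $\eta^i$ as linear forms on $\R^r$ and $\R^{r'}$. Let $\eps>0$. If $g$ is close enough to the identity and $(x',y')$ is close enough to $(x,y^i)$, then, writing $\Delta a=a(x')-a(gx)$ and $\Delta b=b(y')-b(gy^i)$, we have
\begin{equation}\label{eq:linear}
\begin{aligned}
\xi^i\Delta a+\eta^i\Delta b&<-\eps(|\Delta a|+|\Delta b|)&&\Longrightarrow\quad(x',y')\in R,\\
\xi^i\Delta a+\eta^i\Delta b&>\eps(|\Delta a|+|\Delta b|)&&\Longrightarrow\quad(x',y')\notin\cl R.
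\end{aligned}
\end{equation}
When $g$ is the identity, this is the definition of a normal, together with the fact that $R$ depends only on $a$ and $b$. The general case follows because $g$ preserves $R$ and acts on the values of $a$ and $b$ by maps that are $C^1$-close to the identity.

Apply \eqref{eq:linear} to $(Tgx,Tgy^i)\in\Sigma$, where $T\in H_j$. Here $|\Delta b|\le\delta_j$, since $gy^i\in V_0$. As the $\xi^i$ form a basis, a small fixed $\eps$ gives a constant $C$ and a neighbourhood $U_1$ of $x$ such that, for all large $j$,
\begin{equation}\label{eq:growth}
|a(Tx')-a(x')|\le C\delta_j\qquad\text{for all }x'\in U_1\text{ and }T\in H_j.
\end{equation}
Along a further subsequence, there are an index $i$ and a constant $c>0$ such that
\begin{equation}\label{eq:gap}
\big|\xi^i\big(a(T_jx_j)-a(x_j)\big)\big|\ge c\delta_j.
\end{equation}
We fix this $i$ and write $(\xi,\eta,y)$ for $(\xi^i,\eta^i,y^i)$.

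\paragraph{Step 5.} \emph{Ordering the centres.}
\smallskip

Write $x_j=g_jx$ with $g_j$ tending to the identity, and put $y_j:=g_jy$. Define
\[ h(x'):=-\xi(a(x')-a(x_j))\qquad\text{and}\qquad k(y'):=\eta(b(y')-b(y_j)). \]
Fix $M$ with $M|\eta|>|\xi|+1$. Let $W_0$ be the open ball of radius $M\delta_j$ around $y_j$ in the chart, and let $W:=H_jW_0$. For large $j$ we have $W_0\subset V_0$, so $|b-b(y_j)|\le(M+1)\delta_j$ on $W$. Let $O$ be the set of $x'$ within distance $3/j$ of $x_j$ that satisfy $|a(x')-a(x_j)|\le(C+2)\delta_j$. As $j\to\infty$, the sets $O$ and $W$ shrink to $x$ and $y$. By \eqref{eq:linear}, there are $\eps_j\to0$ such that, for $x'\in O$ and $y'\in W$,
\begin{equation}\label{eq:halfspace}
k(y')<h(x')-\eps_j\delta_j\ \Longrightarrow\ y'\in B_{x'},\qquad
k(y')>h(x')+\eps_j\delta_j\ \Longrightarrow\ y'\notin\cl B_{x'}.
\end{equation}
Fix a large $j$ with $4\eps_j<c$ and $\eps_j<1$, and write $T:=T_j$.

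Define $x'\preceq x''$ if $B_{x'}\cap W\subset B_{x''}$. Since $W$ is $H_j$-invariant, this is an $H_j$-invariant preorder on $X$. Since $W$ is open and $B_{x''}=\interior\cl B_{x''}$, it fails exactly when $W$ meets $B_{x'}\setminus\cl B_{x''}$. So incomparability is an open condition on the pair $(x',x'')$. By \eqref{eq:halfspace},
\begin{equation}\label{eq:thin}
x',x''\in O\text{ incomparable}\quad\Longrightarrow\quad|h(x')-h(x'')|\le2\eps_j\delta_j.
\end{equation}
By \eqref{eq:gap}, the points $x_j$ and $Tx_j$ are comparable. Hence the sequence $(T^mx_j)_{m\ge0}$ is monotone for $\preceq$. Let $x^*$ be an accumulation point of it. Then $x^*$ is within distance $1/j$ of $x_j$, and $|a(x^*)-a(x_j)|\le\delta_j$.

By \eqref{eq:halfspace} and the choice of $M$, the ball $W_0$ meets both $B_{x^*}$ and its complement, so it meets $\partial B_{x^*}$. Since $r\ge2$, Step~1 gives smooth points $(x^*,y')$ and $(x^*,y'')$, with $y',y''\in W_0$, whose covectors $\xi'$ and $\xi''$ are linearly independent. Move $x^*$ slightly in a direction $u$ with $\xi'(u)<0<\xi''(u)$. We obtain a point $z$, as close to $x^*$ as we wish, with $y'\in B_z$ and $y''\notin\cl B_z$. Then $B_z\setminus\cl B_{x^*}$ meets $W$ near $y'$, and $B_{x^*}\setminus\cl B_z$ meets $W$ near $y''$. Thus $z$ is incomparable with $x^*$.

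By openness, $z$ is incomparable with both $T^mx_j$ and $T^{m'}x_j$ for some $m<m'$. So $z':=T^{-m}z$ is incomparable with both $x_j$ and $T^{m'-m}x_j$. It is then also incomparable with $Tx_j$, which lies between them in the preorder. By \eqref{eq:growth}, we have $z'\in O$ if $z$ is close enough to $x^*$. Applying \eqref{eq:thin} twice gives
\[ |h(Tx_j)-h(x_j)|\le4\eps_j\delta_j<c\delta_j, \]
which contradicts \eqref{eq:gap}. \qed

\section{Building an isomorphism for cubical spaces}

In this section we prove part (2) of Theorem~\ref{thm:main}, by adapting the back-and-forth arguments of \cite{BJ} and \cite{AS}. Let $X$ be cubical, not necessarily reduced, with $\pi$ and $D$ as in the definition. Write
\[ \pi(x)=q(x)+r(x),\qquad q(x)\in\Z^n/\Lambda,\quad r(x)\in[0,1)^n. \]
Call a generic set $S$ \textbf{grid-free} if, for each $i$, the numbers $r_i(s)$, $s\in S$, are non-zero and distinct. Since $\pi$ is a submersion, a random set is almost surely grid-free. By Lemma~\ref{lem:gec}, it suffices to prove the following.

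\begin{prop}
Any two \gec\ graphs on grid-free sets $S,S'\subset X$ are isomorphic.
\end{prop}

\begin{proof}
Let $u,v$ be distinct points of a grid-free set. Then $\pi(v)-\pi(u)$ is interior to the cube with lowest corner $q(v)-q(u)-\chi$, where $\chi_i=1$ if $r_i(v)<r_i(u)$ and $\chi_i=0$ otherwise. By genericity, $(u,v)\in R$ if and only if this cube belongs to $D$. So the relation is determined by $q(u)$, $q(v)$ and the $n$ comparisons between $r(u)$ and $r(v)$.

Call a bijection between finite subsets of $S$ and $S'$ \emph{admissible} if it preserves $q$, the order of the values of each $r_i$, adjacency and non-adjacency. The empty map is admissible. By symmetry, it is enough to extend an admissible map $f$ to any further point $s\in S$.

Let $O$ be the set of $x\in X$ outside the range of $f$ such that $q(x)=q(s)$ and, for each $i$, the number $r_i(x)$ is non-zero and compares strictly with each $r_i(f(u))$ as $r_i(s)$ does with $r_i(u)$. This is the preimage of a non-empty open box with finitely many points removed, so it is open and non-empty. For $s'\in O\cap S'$ and $u$ in the domain of $f$, we have $f(u)\in B_{s'}$ if and only if $u\in B_s$. Apply \gec\ at one such $s'$, with $A$ the image of the neighbours of $s$, and $A'$ the image of its non-neighbours in $B_s$. This gives a vertex $v\in O$ that is joined to $f(u)$ exactly when $s$ is joined to $u$. Setting $f(s):=v$ gives an admissible extension.
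\end{proof}

\section{Applying the classification to Finsler metrics}\label{sec:finsler}

It remains to prove Proposition~\ref{prop:finsler} and Corollary~\ref{cor:examples}. An invariant Finsler metric $d$ is bi-Lipschitz equivalent to the invariant Riemannian metric. It is therefore complete and geodesic, and $\cl B_o$ is its closed unit ball. The idea of obtaining regularity of spheres by varying a control is standard; see \cite{LN}.

\begin{proof}[Proof of Proposition~\ref{prop:finsler}]
Let $d(o,y)=1$. For small $\rho$, the $d$-ball of radius $\rho$ around $y$ contains a $d$-ball of radius $\rho/2$ that lies in the open unit ball, centred on a geodesic from $o$ to $y$. So the unit sphere has no Lebesgue density points, which proves (T1).

Lift a unit-speed geodesic from $o$ to $y$ to a Lipschitz path $g(t)$ in $G$ starting at the identity. Then $\dot g=gu$ for a bounded measurable $u\colon[0,1]\to\fg$. Let $g_\eps$ start at the identity and solve $\dot g_\eps=(1-\eps)g_\eps u$. The point $z(\eps):=g_\eps(1)o$ depends smoothly on $\eps$, and $z(0)=y$. By invariance of the norms, $d(o,z(\eps))\le1-\eps$, so $\cl B_o$ contains the $d$-ball of radius $\eps$ around $z(\eps)$. In a chart, it follows that $y+\eps w\in\cl B_o$ for all small $\eps>0$ and all $w$ in a fixed ball around $z'(0)$.

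Now fix a chart. For a rational vector $w$ and a rational $\kappa>0$, let
\[ Z_{w,\kappa}:=\{y\in\partial\cl B_o:\ y+\eps w'\in\cl B_o\text{ whenever }0\le\eps\le\kappa\text{ and }|w'-w|\le\kappa\}. \]
These countably many closed sets cover $\partial\cl B_o$ in the chart. By Baire's theorem, every non-empty open subset of $\partial\cl B_o$ contains a point $y_0$ in the relative interior of some $Z_{w,\kappa}$. Near $y_0$, a segment in a direction $w'$ as above that starts in $\cl B_o$ must end in $\cl B_o$. Otherwise, its last point in $\cl B_o$ would lie in $Z_{w,\kappa}$, and so could not be the last. By the cone criterion, $y_0$ is a Lipschitz point, which proves (T2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
By Proposition~\ref{prop:finsler} and Theorem~\ref{thm:main}, we only need to decide when $X$ is cubical. If it is, let $N$ be the kernel of the homomorphism defining $\pi$. Then $N$ preserves $\cl B_o$, so it is a compact normal subgroup, and $G/N$ is abelian. This proves (1).

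In case (2), $\pi$ is a fibre bundle with compact fibres over a torus of dimension $n$. The fundamental group of $X$ therefore maps onto a subgroup of finite index in $\Z^n$. This forces $n=0$, which means that the diameter is at most $1$.

In case (3), take $G=X$. The translates by $\Lambda$ of the closed unit ball of $V$ are pairwise disjoint, so no non-trivial translation of $X$ preserves $\cl B_o$. Hence, if $X$ is cubical, then $\pi$ is an isomorphism. In the corresponding linear coordinates on $V$, we have $\Lambda\le\Z^n$, and the unit ball is a symmetric convex union of cubes. It is therefore a box $\prod_i[-m_i,m_i]$ with integers $m_i$, and dividing the coordinates by the $m_i$ gives the required isometry. Conversely, if $V=\ell_\infty^n$ and $\Lambda\subset\Q^n$, then $m\Lambda\le\Z^n$ for some positive integer $m$, and scaling by $m$ shows that $X$ is cubical.
\end{proof}

\begin{remark}
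Condition (T2) is used only in the proof of Lemma~\ref{lem:flat}, and we do not know whether Theorem~\ref{thm:main} holds without it. By Berestovskii's theorem~\cite{Ber}, every invariant length metric on $G/K$ is sub-Finsler. The theorem applies to such a metric whenever its unit sphere satisfies (T2), but we have not proved (T2) for all sub-Finsler metrics.
\end{remark}

\end{document}
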